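\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\St}{\operatorname{Stab}}
\newcommand{\triv}{\operatorname{triv}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\len}[1]{\lVert #1\rVert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\begin{document}
\title[Free products and lattices not generated by automata]{Free products and lattices that are not generated by finite automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that neither the class of automaton groups nor the class of self-similar groups is closed under free products. For $n\geq2$ and any nontrivial group $B$, the group $\Z^n*B$ is not an automaton group, and there is a metabelian automaton group $P$ such that $P*\Z$ has no faithful self-similar action at all. Our main tool is a reduction to actions that are essentially free on the boundary of a tree. It also shows that a lattice in a noncompact simple Lie group with trivial center can be an automaton group only if it is virtually free.
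\end{abstract}

\maketitle

\section{Introduction}

A finite invertible Mealy automaton determines a group of automorphisms of a rooted tree, generated by all of its states. Such \emph{automaton groups} are best known as a source of infinite torsion groups and groups of intermediate growth, see~\cite{GNS,Nek}. They belong to the wider class of \emph{self-similar groups}, in which the automaton may be infinite. Many classical groups are also automaton groups, for instance free abelian groups, the lamplighter group and solvable Baumslag--Solitar groups~\cite{GNS,Nek,BS}. It is a basic problem to find out which abstract groups arise in this way.

Free groups and free products have been a test case since the work of Aleshin~\cite{Al}. Glasner and Mozes~\cite{GM} found automata generating nonabelian free groups, and M.~Vorobets and Ya.~Vorobets~\cite{VV} proved that Aleshin's automaton generates $F_3$. By now free groups of all finite ranks and free products of finitely many groups of order two are known to be automaton groups~\cite{VV2,SVV,SV}. An account of this subject is given by Rodaro and W\"achter~\cite{RW}.

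These constructions leave open the general question: \emph{is the free product of two automaton groups an automaton group, or at least a self-similar group?} The neighboring results are positive. Fedorova and Oliynyk~\cite{FO} proved that the class of groups acting faithfully by finite-state automorphisms is closed under free products, so the free product of two automaton groups always \emph{embeds} in an automaton group. For semigroups the problem was taken up by Cain~\cite{Ca}. Brough and Cain~\cite{BC} showed that the semigroup free product of two automaton semigroups containing idempotents is an automaton semigroup. As far as we know, no counterexample for groups was available.

The situation with lattices in Lie groups is similar. Brunner and Sidki~\cite{BrS} embedded $\operatorname{GL}_n(\Z)$ in an automaton group. Kapovich~\cite{Ka} proved that, up to virtual isomorphism, the irreducible lattices with faithful self-similar actions are the arithmetic ones. Some lattices over non-archimedean fields are automaton groups~\cite{GM}, and it is natural to ask whether real lattices can be.

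We approach both questions through the method that Grigorchuk and Savchuk~\cite{GS} used to classify essentially free actions of groups generated by $3$-state binary automata. They test essential freeness by asking whether the section homomorphisms are injective, and they exploit the resulting isomorphisms between a vertex stabilizer and its image. We use this in the opposite direction. The algebraic structure of a free product or a lattice forces any generating automaton to act faithfully and essentially freely on a subtree. The injective section homomorphisms then turn out to be too rigid for the action to be faithful.

In the following theorem the alphabet is an arbitrary finite set, and no transitivity or reversibility is assumed.

\begin{theorem}\label{thm:main}
Neither the class of automaton groups nor the class of self-similar groups is closed under free products. More precisely:
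\begin{itemize}
\item[(a)] For every $n\geq2$ and every nontrivial group $B$, the group $\Z^n*B$ is not an automaton group.
\item[(b)] There is a metabelian group $P$, generated by a $9$-state automaton over a $5$-letter alphabet, such that $P*\Z$ is not self-similar.
\end{itemize}
In addition:
\begin{itemize}
\item[(c)] Let $\Gamma$ be a lattice in a connected noncompact simple Lie group with trivial center. If $\Gamma$ is not virtually free, then it is not an automaton group.
\end{itemize}
\end{theorem}

Thus $\Z^2*\Z$, $\operatorname{SL}_3(\Z)$ and the fundamental groups of closed orientable surfaces of genus at least two are not automaton groups. Together with the known realizations of free groups, the theorem gives two classifications.

\begin{corollary}
Let $G$ be either a finitely generated free product of at least two nontrivial torsion-free abelian groups, or a torsion-free lattice in a connected noncompact simple Lie group with trivial center. Then $G$ is an automaton group if and only if it is free.
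\end{corollary}

Section~\ref{sec:notation} fixes notation. Section~\ref{sec:tools} contains the reduction to essentially free actions, which applies to a much larger class of groups. The three parts of Theorem~\ref{thm:main} are proved in Section~\ref{sec:proof}, and Section~\ref{sec:concl} collects the questions that remain.

\section{Groups generated by automata and notation}\label{sec:notation}

Let $X$ be a finite alphabet and $X^*$ the rooted tree of words over $X$. Automorphisms act on $X^*$ on the right. The \emph{section} $g|_v$ of an automorphism $g$ at a vertex $v$ is defined by $(vw)\cdot g=(v\cdot g)(w\cdot g|_v)$. We have
\begin{equation}\label{eq:sections}
(gh)|_v=g|_v\,h|_{v\cdot g},\qquad g|_{vw}=(g|_v)|_w.
\end{equation}
For $X=\{0,\dots,d-1\}$ the \emph{wreath recursion} $g=(g|_0,\dots,g|_{d-1})\pi$ records the sections at the letters and the permutation $\pi$ of $X$ induced by $g$.

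\begin{definition}
A group $G\leq\Aut(X^*)$ is \emph{self-similar} if it contains all sections of its elements. It is an \emph{automaton group} if it is generated by a finite set that is closed under taking sections. An abstract group has one of these properties if it is isomorphic to such a group for some finite $X$.
\end{definition}

The finite set in this definition is the set of states of the generating automaton. Suppose that an abstract group $G$ acts on $X$ and that elements $g|_x\in G$ satisfying the first identity in~\eqref{eq:sections} are given for all letters $x$. Then $(xw)\cdot g=(x\cdot g)(w\cdot g|_x)$ defines an action of $G$ on $X^*$, which need not be faithful. Induction on the level gives the following standard fact.

\begin{lemma}\label{lem:closed}
Let $W\subset G$. If every $g\in W$ fixes every letter $x$ and satisfies $g|_x\in W$, then all elements of $W$ act trivially on $X^*$.
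\end{lemma}

For a self-similar group $G$ and a vertex $v$ put
\[
\sigma_v\colon G\to G,\qquad \sigma_v(g)=g|_v,
\]
and let $\phi_v$ be the restriction of $\sigma_v$ to $\St_G(v)$. By~\eqref{eq:sections}, $\phi_v$ is a homomorphism, $\sigma_{vw}=\sigma_w\circ\sigma_v$, and
\begin{equation}\label{eq:equiv}
\sigma_v(kg)=\phi_v(k)\sigma_v(g)\qquad\text{for }k\in\St_G(v).
\end{equation}

When $G$ is an automaton group, $S$ denotes the set of states and their inverses, $\len g$ the word length with respect to $S$, and $d(g,h)=\len{g^{-1}h}$. We write $\mathcal B_R$ for the ball of radius $R$ about $1$, and $\ell(g)=\lim_k\len{g^k}/k\leq\len g$ for the stable length. Since $\len{g|_v}\leq\len g$, each map $\sigma_v$ is $1$-Lipschitz and fixes $1$.

Suppose now that $G=A*B$. A product $h_1h_2$ is called \emph{reduced} if its normal form is the concatenation of the normal forms of $h_1$ and $h_2$. The set $S$ need not respect the decomposition, so we let $r$ be the largest length $\len{s'}$ of an initial segment $s'$ of the normal form of an element of $S$.

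\begin{lemma}\label{lem:cut}
If $h_1h_2$ is reduced, then every path from $g$ to $gh_1h_2$ in the Cayley graph has a vertex within distance $r$ of $gh_1$. In particular, $\len{h_1h_2}\geq\len{h_1}+\len{h_2}-2r$.
\end{lemma}

\begin{proof}
Identify $G$ with the set of edges of the Bass--Serre tree. Replace each step from $x$ to $xs$ by the sequence of edges $xs'$, where $s'$ runs through the initial segments of $s$. We obtain a connected subgraph of the tree containing the edges $g$ and $gh_1h_2$. It must contain the edge $gh_1$, which lies between them.
\end{proof}

\section{Essentially free actions and main tools}\label{sec:tools}

An action on the boundary of $X^*$ is \emph{essentially free} if the fixed point set of every nonidentity element has uniform Bernoulli measure zero. Following~\cite{GS}, we call $\triv_G(v)=\ker\phi_v$ the \emph{trivializer} of $v$. By results of Grigorchuk~\cite{Gr} and of Kambites, Silva and Steinberg~\cite{KSS}, an automaton group acts essentially freely if and only if all trivializers are trivial; see~\cite[Section~3]{GS}.

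In~\cite{GS} an automaton is discarded once a nonidentity element of some trivializer is found. Here we show that, for suitable groups, one may discard the corresponding \emph{letters} without changing the group.

\begin{theorem}\label{thm:reduction}
Let $G\leq\Aut(X^*)$ be an infinite automaton group in which every nontrivial subnormal subgroup has trivial centralizer. Put
\[
Y=\{y\in X:\ \triv_G(y)=1\}.
\]
Then the subtree $Y^*$ is invariant, $G$ acts on it faithfully, and $\phi_v$ is injective for all $v\in Y^*$. In particular, the action on the boundary of $Y^*$ is essentially free.
\end{theorem}

\begin{proof}
Since $\triv_G(x\cdot g)=g^{-1}\triv_G(x)g$, the set $Y$ is invariant, and by self-similarity so is $Y^*$. For $v\in Y^*$ the map $\phi_v$ is a composition of injective maps.

Two subgroups that normalize each other and intersect trivially must commute. Hence in any normal subgroup of $G$, finitely many nontrivial normal subgroups have nontrivial intersection.

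Suppose that the kernel $N$ of the action on $Y^*$ is nontrivial. The pointwise stabilizer $K$ of $X$ is a nontrivial normal subgroup of $G$, so it has trivial centralizer. It normalizes $N$ and each $\triv_G(z)$, $z\in X\setminus Y$, and therefore meets each of them in a nontrivial normal subgroup of $K$. It follows that
\[
T=N\cap\bigcap_{z\in X\setminus Y}\triv_G(z)
\]
is nontrivial. It is normal in $G$. Choose $1\neq k\in T$ and consider the finite set $F=\{g\in N:\ 0<\len g\leq\len k\}$. There is an element $w\neq1$ that lies in the normal closure in $N$ of every element of $F$.

Let $v\in Y^*$. The homomorphism $\phi_v$ maps $N$ into $N$, is injective, and does not increase length. Thus it permutes $F$, and $\phi_v(g)=k$ for some $g\in F$. Consequently $w|_v=\phi_v(w)$ is a product of conjugates of $k^{\pm1}$, so $w|_v\in T$.

Every word outside $Y^*$ has the form $vzu$ with $v\in Y^*$ and $z\in X\setminus Y$. The element $w$ fixes $v$, and $w|_v\in\triv_G(z)$ fixes $zu$. So $w$ fixes all of $X^*$, a contradiction.
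\end{proof}

\begin{lemma}\label{lem:centr}
Nontrivial subnormal subgroups have trivial centralizers in every free product $A*B$ with $|A|\geq3$, $|B|\geq2$, and in every lattice in a connected noncompact simple Lie group with trivial center.
\end{lemma}

\begin{proof}
The free product acts on its Bass--Serre tree with trivial edge stabilizers. Call a subgroup large if it contains two hyperbolic elements with different axes. The whole group is large. Let $H$ be large and $1\neq H'\lhd H$. If $H'$ has no hyperbolic elements, it fixes a unique vertex. If all its hyperbolic elements have the same axis, that axis is canonically associated with $H'$. In both cases $H$ would preserve a vertex or a line, which is impossible. So all nontrivial subnormal subgroups are large. A nonidentity element commuting with a hyperbolic element is hyperbolic with the same axis. Hence large subgroups have trivial centralizers.

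A lattice is Zariski dense by Borel's density theorem. By simplicity, a nontrivial normal subgroup of a Zariski dense subgroup is again Zariski dense. The centralizer of such a subgroup is central, hence trivial.
\end{proof}

The next lemma is how we will show that an action is not faithful. Two homomorphisms defined on finite index subgroups of a group $A$ have the same \emph{germ} on $A$ if they agree on a subgroup of finite index.

\begin{lemma}\label{lem:germs}
Let $G\leq\Aut(Y^*)$ be self-similar and let $A\leq G$. If the homomorphisms $\phi_v$, $v\in Y^*$, have only finitely many germs on $A$, then $A$ is finite.
\end{lemma}

\begin{proof}
Let $v_1=\emptyset,v_2,\dots,v_q$ represent all germs. For each $i$ and each $y\in Y$ there is $j$ such that $\phi_{v_iy}$ and $\phi_{v_j}$ have the same germ. Choose a finite index subgroup $A_0\leq A$ on which these finitely many maps are defined and these equalities hold. For $a\in A_0$, Lemma~\ref{lem:closed} applies to the set $\{a|_{v_1},\dots,a|_{v_q}\}$, which contains $a$. Thus $A_0=1$.
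\end{proof}

\begin{definition}
An automaton group $G\leq\Aut(Y^*)$ has \emph{defect at most $C$} if $\len{g|_v}\geq\len g-C$ for all $g\in G$ and $v\in Y^*$.
\end{definition}

By~\eqref{eq:sections}, this means that $d(\sigma_v(g),\sigma_v(h))\geq d(g,h)-C$ for all $g,h,v$. It implies that every $\phi_v$ preserves stable length.

\begin{lemma}\label{lem:return}
Suppose that $G$ has defect at most $C$. For all $v\in Y^*$ and $R>0$ there is $k\geq1$ such that $d(\sigma_v^k(g),g)\leq C$ for all $g\in\mathcal B_R$. In particular, every element of $G$ is within distance $C$ of $\sigma_v(G)$.
\end{lemma}

\begin{proof}
The map $\sigma_v$ sends the finite set $\mathcal B_R$ to itself, so some power $\rho=\sigma_v^k$ is idempotent on it. Then $g$ and $\rho(g)$ have the same image under $\rho=\sigma_{v^k}$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Part (a) is proved in Subsections~\ref{ssec:defect} and~\ref{ssec:abelian}. Part (b), which uses only Section~\ref{sec:notation}, is proved in Subsection~\ref{ssec:P}. Lattices are treated in Subsection~\ref{ssec:lattices}.

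\subsection{Lengths of sections in free products}\label{ssec:defect}

If a section were much shorter than the element itself, the loss could be repeated so often that the group would grow faster than it does. The counting below is in the spirit of Sambusetti's proof of growth tightness for free products~\cite{Sa}.

\begin{proposition}\label{prop:defect}
Let $G=A*B$, with $|A|\geq3$ and $|B|\geq2$, be an automaton group over $Y$ such that all $\phi_v$ are injective. Then $G$ has defect at most $C$ for some $C$.
\end{proposition}

\begin{proof}
Put $\Delta_v(g)=\len g-\len{g|_v}$. The elements $ab$ with $a\in A\setminus\{1\}$, $b\in B\setminus\{1\}$ freely generate a submonoid $M$ of $G$, and we regard elements of $M$ as words in these letters. All products in $M$ are reduced. Since $|A|\geq3$, the set $M$ generates $G$ as a group.

Fix $a_0\in A\setminus\{1\}$ and $b_0\in B\setminus\{1\}$. For every $g\in G$ one of $g$, $a_0g$, $gb_0$, $a_0gb_0$ lies in $M$. Call it $m$. By~\eqref{eq:sections},
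\[
\Delta_v(g)\leq\Delta_{v'}(m)+2\len{a_0}+2\len{b_0},
\]
where $v'$ is $v$ or $v\cdot a_0^{-1}$. So it is enough to prove that $D=\Delta_v(m)$ is at most $8r$ whenever $1\neq m\in M$ and $v\in Y^*$.

Let $O=\{v_1,\dots,v_q\}$ be the orbit of $v$. The image of $M$ in the finite group of permutations of $O$ is a subgroup, so $M$ is transitive on $O$. Put $p_0=1$ and $p_i=p_{i-1}u_im$, where $u_i\in M$ satisfies $v_i\cdot p_{i-1}u_i=v$, and let $p=p_q$. For every $w\in O$ there is then a factorization $p=p'mp''$ in $M$ with $w\cdot p'=v$. By Lemma~\ref{lem:cut},
\[
\len{p|_w}\leq\len{p'}+\len m-D+\len{p''}\leq\len p+4r-D.
\]

Let $\mathcal C\subset M$ be the set of words in which $p$ occurs exactly once, as a suffix. No word of $\mathcal C$ is a proper prefix of another, so $\mathcal C$ freely generates a submonoid $\mathcal C^*$. Applying Lemma~\ref{lem:cut} once more, we get
\begin{equation}\label{eq:code}
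\len{c|_w}\leq\len c+6r-D\qquad(c\in\mathcal C,\ w\in O).
\end{equation}

Let $\delta>0$ be the exponential growth rate of $G$. The sizes of spheres are submultiplicative, so the sphere of radius $k$ has at least $e^{\delta k}$ elements. Thus $\sum_{g\in G}e^{-s\len g}$ converges for $s>\delta$ and diverges for $s=\delta$. We estimate $\Phi(s)=\sum_{c\in\mathcal C}e^{-s\len c}$ from both sides.

Given $u\in M$, remove prefixes belonging to $\mathcal C$ from the word $up$ for as long as possible. The remainder does not contain $p$, so it is a proper suffix of $p$. Hence $up'\in\mathcal C^*$ for some prefix $p'$ of $p$. It follows that $G=F_1\mathcal C^*F_2$ for finite sets $F_1,F_2$. By Lemma~\ref{lem:cut},
\[
\infty=\sum_{g\in\mathcal C^*}e^{-\delta\len g}\leq\sum_{k\geq0}\bigl(\Phi(\delta)e^{2r\delta}\bigr)^k,
\]
and therefore $\Phi(\delta)\geq e^{-2r\delta}$.

On the other hand, by~\eqref{eq:equiv} the map $\sigma_v$ is injective on each coset $\St_G(v)g$, so it is at most $q$-to-one. For $s>\delta$, inequality~\eqref{eq:code} gives
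\[
\sum_{k\geq0}\bigl(\Phi(s)e^{s(D-6r)}\bigr)^k\leq\sum_{g\in\mathcal C^*}e^{-s\len{g|_v}}\leq q\sum_{g\in G}e^{-s\len g}<\infty.
\]
So $\Phi(s)<e^{-s(D-6r)}$, and by monotone convergence $\Phi(\delta)\leq e^{-\delta(D-6r)}$. The two estimates give $D\leq8r$.
\end{proof}

\subsection{Free abelian factors}\label{ssec:abelian}

Throughout this subsection we assume, for a contradiction, that $G=A*B$ is an automaton group, where $A=\Z^n$, $n\geq2$, and $B\neq1$. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:centr} we may assume that the alphabet is $Y$ and all $\phi_v$ are injective. By Proposition~\ref{prop:defect}, $G$ has defect at most $C$ for some $C$. Put $A_v=A\cap\St_G(v)$.

Every $g\in G\setminus A$ is uniquely a product $zg'$, where $z\in A$ and the normal form of $g'$ begins with a syllable from $B$. We call $z$ the \emph{foot} of $g$. By Lemma~\ref{lem:cut}, every path from a point of $A$ to $g$ passes within distance $r$ of the foot.

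The first lemma adapts the familiar description of the stable norm of a periodic graph, compare~\cite{Fr}.

\begin{lemma}\label{lem:polytope}
The stable length $\ell$ on $A$ extends to a norm on $\R^n$ that has only finitely many linear isometries.
\end{lemma}

\begin{proof}
On the abelian group $A$ the function $\ell$ is homogeneous and subadditive. The retraction $G\to A$ is Lipschitz, so $\ell$ is bounded below by a norm. Hence it extends to a norm. We show that its unit ball is a polytope.

Suppose that a geodesic with endpoints in $A$ contains $g\notin A$. It passes within $r$ of the foot $z$ of $g$ both before and after $g$, so $d(g,z)\leq2r$. Thus the geodesic lies in the subgraph spanned by $A\mathcal B_{2r}$, on which $A$ acts freely with finite quotient graph. A closed path $\gamma$ in the quotient has a length $|\gamma|$ and a displacement $\theta(\gamma)\in A$. Let $\Pi$ be the convex hull of the finitely many vectors $\theta(\gamma)/|\gamma|$, where $\gamma$ runs through the simple directed cycles of the quotient.

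Iterating $\gamma$ shows that $\ell(\theta(\gamma))\leq|\gamma|$, so $\Pi$ lies in the unit ball. Conversely, let $1\neq a\in A$. The image of a geodesic from $1$ to $a$ splits into simple directed cycles, so $a\in\len a\,\Pi$. Applying this to the powers of $a$ gives $a\in\ell(a)\Pi$. Hence the unit ball is $\Pi$. A linear isometry is determined by the permutation it induces on the vertices of $\Pi$.
\end{proof}

\begin{lemma}\label{lem:flat}
There is $R$ such that $\phi_v(A_v)\subset A$ whenever $d(\sigma_v(g),g)\leq C$ for all $g\in\mathcal B_R$.
\end{lemma}

\begin{proof}
Fix $1\neq a\in A$ and put
\[
T=\frac{2r+2\len a+C}{\ell(a)},\qquad C_1=C+r+(T+1)\len a.
\]
Choose $i_0$ with $\len{a^{i_0}}>2C_1$ and let $R=\len{a^{i_0}}$.

Suppose that $v$ satisfies the hypothesis and that $E=\phi_v(A_v)$ is not contained in $A$. Since $E\cong\Z^n$ and $n\geq2$, the Kurosh subgroup theorem places $E$ in a conjugate of $A$ or of $B$, different from $A$ itself. So all nonidentity elements of $E$ lie outside $A$ and have the same foot $z$.

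Put $x_j=\sigma_v(a^j)$ for $j\in\Z$. Then
\[
d(x_j,x_{j+1})\leq\len a,\qquad d(x_j,x_{j'})\geq|j-j'|\,\ell(a)-C,
\]
and $x_j\in E\setminus\{1\}$ for all nonzero multiples $j$ of $[A:A_v]$.

Let $i\in\{0,i_0\}$, so that $d(a^i,x_i)\leq C$. We claim that $d(a^i,z)\leq C_1$, and may assume that $d(a^i,z)>C+r$. The broken geodesic $a^i,x_i,x_{i+1},\dots$ reaches $E\setminus\{1\}$, so it passes within $r$ of $z$, and this cannot happen on its first segment. Hence $d(x_{j_+},z)\leq r+\len a$ for some $j_+\geq i$. Likewise $d(x_{j_-},z)\leq r+\len a$ for some $j_-\leq i$. It follows that $j_+-j_-\leq T$. Then $d(x_i,x_{j_+})\leq T\len a$, which proves the claim.

The claim for $i=0$ and $i=i_0$ gives $\len{a^{i_0}}\leq2C_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $R$ be as in Lemma~\ref{lem:flat}. Divide the vertices $v\in Y^*$ into finitely many classes according to the restriction of $\sigma_v$ to $\mathcal B_R$. Fix a vertex $u$, take $k$ from Lemma~\ref{lem:return} for $u$ and $R$, and put $w=u^{k-1}$.

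For every $v$ in the class of $u$, the map $\sigma_{vw}$ agrees with $\sigma_u^k$ on $\mathcal B_R$. By Lemma~\ref{lem:flat}, $\phi_{vw}$ maps $A_{vw}$ into $A$. It preserves $\ell$, so by Lemma~\ref{lem:polytope} there are finitely many possibilities for its germ on $A$. Since $\phi_{vw}=\phi_w\circ\phi_v$ and $\phi_w$ is a fixed injective map, there are finitely many possibilities for the germ of $\phi_v$ as well.

Thus the maps $\phi_v$ have finitely many germs on $A$. By Lemma~\ref{lem:germs} the group $A$ is finite, which is absurd.
\end{proof}

\subsection{The group $P$}\label{ssec:P}

For infinite automata there is no control of lengths, and we need a different obstruction. We construct a group with two normal subgroups, either of which can be detected by sections only after the other has been killed.

Let $\Lambda=\Z[1/3][t,t^{-1}]$. Let $P$ be the group of transformations
\[
[i,k;\lambda,\mu]\colon\ (z,w)\mapsto(t^i3^kz+\lambda,\ 3^it^kw+\mu)
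\]
of $\Lambda\times\Lambda$, where $i,k\in\Z$ and $\lambda,\mu\in\Lambda$, composed from left to right. Thus $P=(M_1\oplus M_2)\rtimes\Z^2$, where $M_1\cong M_2\cong\Lambda$ are the translations of the two coordinates. Like the Mikhailova subgroups used in~\cite{GS}, it is a fiber product of two copies of one group. It is generated by
\[
e=[0,0;1,0],\quad f=[0,0;0,1],\quad a_j=[1,0;0,j],\quad b_j=[0,1;j,0],
\]
where $j=0,1,2$.

The automaton below combines the $2$-adic action of $BS(1,3)$ from~\cite{BS} with the device by which Dantas, Santos and Sidki~\cite{DSS} realize $\Z\wr\Z$.

\begin{proposition}\label{prop:P}
The group $P$ is isomorphic to the group generated by the automaton over $\{0,1,2,3,4\}$ whose states are the identity and
\[
\begin{array}{ll}
e=(e,1,1,e,f)(2\,3), & b_0=(b_0,b_0,b_0,b_1,a_0),\\
f=(1,1,1,1,e), & b_1=(b_1,b_0,b_0,b_2,a_1)(2\,3),\\
a_j=(1,a_0,1,1,b_j)(0\,1),\qquad & b_2=(b_2,b_0,b_1,b_2,a_2).
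\end{array}
\]
\end{proposition}

\begin{proof}
We define the action of $g=[i,k;\lambda,\mu]$ on the letters and its sections. Below $\varepsilon,\varepsilon'\in\{0,1\}$.

\emph{Letters $0,1$.} Write each $z\in\Lambda$ as $z_0(t^2)+tz_1(t^2)$. If $\varepsilon+i=\varepsilon'+2i'$, then $(t^i3^kz+\lambda)_{\varepsilon'}=t^{i'}3^kz_\varepsilon+\lambda_{\varepsilon'}$. Put $\varepsilon\cdot g=\varepsilon'$ and $g|_\varepsilon=[i',k;\lambda_{\varepsilon'},0]$.

\emph{Letters $2,3$.} Let $g$ act on $\Z[1/3]$ by $\bar g\colon z\mapsto3^kz+\lambda(1)$. There are unique $\varepsilon'$ and $\nu\in\Z[1/3]$ with $\bar g(\varepsilon+2z)=\varepsilon'+2(3^kz+\nu)$ for all $z$. Put $(2+\varepsilon)\cdot g=2+\varepsilon'$ and $g|_{2+\varepsilon}=[0,k;\nu,0]$.

\emph{Letter $4$.} Put $4\cdot g=4$ and $g|_4=[k,i;\mu,\lambda]$. This is the automorphism of $P$ that interchanges the two coordinates.

An element with $\mu=0$ is determined by its action on the first coordinate, so these definitions satisfy the first identity in~\eqref{eq:sections}. We obtain an action of $P$ on the tree, and on the generators it is given by the stated recursion.

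Suppose that $g$ acts trivially; then so do all its sections. On $\{2,3\}^*$ it acts as $\bar g$ acts on binary expansions, so $k=0$ and $\lambda(1)=0$. The same applied to $g|_4$ gives $i=0$. The sections of $g$ at the words of $\{0,1\}^s$ are now translations $[0,0;\lambda',0]$, and the numbers $\lambda'(1)$ are the sums of the coefficients of $\lambda$ over the residue classes of exponents modulo $2^s$. These sums vanish for all $s$, so $\lambda=0$. Using $g|_4$ again we get $\mu=0$.
\end{proof}

Let $P_0\lhd P$ have finite index $m$. Put $J=m(t^m-3^m)\Lambda$, and let $J_1\subset M_1$ and $J_2\subset M_2$ be the copies of $J$. Both lie in $P_0$. The divisibility step in the next proof is similar to an argument of Dantas and Sidki~\cite{DS} for wreath products.

\begin{lemma}\label{lem:dichotomy}
Let $\varphi\colon P_0\to P$ be a homomorphism. Then either $\varphi$ is trivial on $J_1$ or on $J_2$, or $\varphi(J_1)\subset J_j$ and $\varphi(J_2)\subset J_k$ with $\{j,k\}=\{1,2\}$.
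\end{lemma}

\begin{proof}
For $p\in P$ let $u_1(p),u_2(p)$ be its multipliers on the two coordinates, so that conjugation by $p$ multiplies $M_j$ by $u_j(p)$. Note that if one multiplier is $3^m$, then the other is $t^m$.

The subgroup $I_i=P_0\cap M_i$ is normal in $P$, so it is an ideal of $\Lambda$. It contains $m$. It also contains $t^m-1$, because $a_0^m,b_0^m\in P_0$. Since $I_i$ is $3$-divisible and $\Z^2$ has no nontrivial $3$-divisible subgroups, $\varphi(I_i)\subset M_1\oplus M_2$. Let $\psi_{ij}\colon I_i\to M_j$ be the components of $\varphi$, and put $\alpha=\varphi(a_0^m)$, $\beta=\varphi(b_0^m)$. Conjugating by $a_0^m$ and $b_0^m$, we get
\[
\begin{array}{ll}
3^m\psi_{1j}(\lambda)=u_j(\beta)\psi_{1j}(\lambda),\qquad&\psi_{1j}(t^m\lambda)=u_j(\alpha)\psi_{1j}(\lambda),\\[2pt]
3^m\psi_{2k}(\lambda)=u_k(\alpha)\psi_{2k}(\lambda),&\psi_{2k}(t^m\lambda)=u_k(\beta)\psi_{2k}(\lambda).
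\end{array}
\]

We may assume that $\psi_{1j}\neq0$ and $\psi_{2k}\neq0$ for some $j,k$. As $\Lambda$ is a domain, $u_j(\beta)=u_k(\alpha)=3^m$. The remaining multipliers of $\alpha$ and $\beta$ equal $t^m$, so the other two components of $\varphi$ vanish.

If $j=k$, then $\psi_{1j}$ vanishes on $(t^m-3^m)I_1\supset J_1$, and we are done.

If $j\neq k$, then each $\psi\in\{\psi_{1j},\psi_{2k}\}$ commutes with multiplication by $t^m$. For $\lambda\in\Lambda$ this gives
\[
(t^m-1)\psi(m\lambda)=m\,\psi\bigl((t^m-1)\lambda\bigr).
\]
Multiplication by the monic polynomial $t^m-1$ is injective on $\Lambda/m\Lambda$. Hence $\psi(m\Lambda)\subset m\Lambda$, and so $\psi(J)\subset J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $G=P*\langle c\rangle$, with $c$ of infinite order, is a self-similar subgroup of $\Aut(X^*)$. Let $K$ be the pointwise stabilizer of $X$, and define $J_1,J_2$ using $P_0=P\cap K$. Call a pair of elements of $G$ \emph{linked} if it is simultaneously conjugate to a pair in $(J_1\times J_2)\cup(J_2\times J_1)$. Both entries of a linked pair lie in $K$.

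We claim that for every $x\in X$ the image of a linked pair under $\phi_x$ is linked or has a trivial entry. For $k\in K$, $g\in G$ and $y=x\cdot g^{-1}$ we have
\[
\phi_x(g^{-1}kg)=(g|_y)^{-1}\phi_y(k)\,g|_y,
\]
so it suffices to consider pairs in $J_1\times J_2$. The group $\phi_x(P_0)$ is metabelian and $G$ is torsion-free. By the Kurosh subgroup theorem, $\phi_x(P_0)$ is infinite cyclic or conjugate into $P$. In the first case the $3$-divisible group $J_1$ has trivial image. In the second case the claim follows from Lemma~\ref{lem:dichotomy}.

Let $W\subset K$ be the set of all elements
\[
\bigl[[g_1,h_1],[g_2,h_2]\bigr],
\]
where $(g_1,g_2)$ and $(h_1,h_2)$ are linked pairs and $[g,h]=g^{-1}h^{-1}gh$. Such an element is trivial if any of its four entries is, and in particular $1\in W$. By the claim $W$ is closed under sections, so $W=\{1\}$ by Lemma~\ref{lem:closed}.

Now take $1\neq g_i\in J_i$ and $h_i=c^{-1}g_ic$. The corresponding element of $W$ is
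\[
h_1^{-1}g_1^{-1}h_1g_1\,h_2^{-1}g_2^{-1}h_2\,(g_2g_1^{-1})\,h_1^{-1}g_1h_1\,g_2^{-1}h_2^{-1}g_2h_2 .
\]
This is a nonempty reduced word in $P*c^{-1}Pc\leq G$, a contradiction.
\end{proof}

\subsection{Lattices}\label{ssec:lattices}

Let $\Gamma$ be a lattice in a connected noncompact simple Lie group $H$ with trivial center. Assume that $\Gamma$ is not virtually free and is an automaton group. By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:centr} we may again assume that the alphabet is $Y$ and all $\phi_v$ are injective. We first realize these maps by conjugations in a topological group $L\supset\Gamma$.

If $H\not\cong\PSL_2(\R)$, put $L=\Aut(H)$. A discrete subgroup of $H$ isomorphic to a lattice in $H$ is itself a lattice, by a theorem of Prasad~\cite{Pr2}. Every isomorphism between lattices in $H$ extends to an automorphism of $H$, by the strong rigidity theorem of Mostow, Prasad and Margulis~\cite{Mo,Pr1,Ma}. This use of rigidity follows~\cite{Ka}.

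If $H=\PSL_2(\R)$, then $\Gamma$ is cocompact, and we put $L=\Homeo(S^1)$. The image of $\phi_v$ is a finitely generated Fuchsian group that is not virtually free. So it is cocompact and has finite index in $\Gamma$. Thus $\sigma_v$ is a quasi-isometry of $\Gamma$, and its boundary map is the unique element of $L$ that induces $\phi_v$ by conjugation.

In both cases every compact subset of $L$ meets $\Gamma$ in a finite set. Choose a letter $y$ in each orbit and $c_y\in L$ with $\phi_y(k)=c_ykc_y^{-1}$. Extend the definition to the orbit by $c_{y\cdot g}=(g|_y)^{-1}c_yg$, which is consistent by~\eqref{eq:equiv}. For $v=y_1\dots y_n$ put $c_v=c_{y_n}\cdots c_{y_1}$. Then~\eqref{eq:sections} gives
\begin{equation}\label{eq:conj}
g|_v=c_v\,g\,c_{v\cdot g}^{-1}\qquad(g\in\Gamma,\ v\in Y^*).
\end{equation}
Let $V$ be the closed subgroup of $L$ generated by the elements $c_y$, $y\in Y$.

\begin{lemma}\label{lem:compact}
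The group $V$ is compact.
\end{lemma}

\begin{proof}
\emph{Case I: $H\not\cong\PSL_2(\R)$.} The group $L$ acts properly by isometries on the symmetric space $\mathcal X$ of $H$. Fix $o\in\mathcal X$, and let $\mu_n$ be the distribution of $c_v^{-1}o$ for $v$ uniformly distributed in $Y^n$. Let $\mu$ be a weak limit of a subsequence of $(\mu_n)$ on the visual compactification $\mathcal X\cup\partial\mathcal X$.

For $s\in S$, formula~\eqref{eq:conj} gives $sc_{v\cdot s}^{-1}o=c_v^{-1}(s|_v)o$. This point is at uniformly bounded distance from $c_v^{-1}o$, and $s$ permutes $Y^n$. Sequences at bounded distance have the same limits in $\partial\mathcal X$, so $\mu$ and $s_*\mu$ agree on $\partial\mathcal X$. If $\mu(\partial\mathcal X)>0$, averaging over $H/\Gamma$ gives an $H$-invariant probability measure on $\partial\mathcal X$. Sending a boundary point to its stabilizer, we then get an invariant probability measure on $H/Q$ for a proper parabolic subgroup $Q$, and no such measure exists. Hence the sequence $(\mu_n)$ is tight in $\mathcal X$.

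So there is a compact set $F\subset V$ that contains $c_v$ for at least half of all $v\in Y^n$, for every $n$. Let $T$ be the average of the left translations by the $c_y$ on $L^2(V)$, and let $U$ be a compact neighborhood of $1$ in $V$. Then
\[
\langle T^n\mathbf 1_U,\mathbf 1_{FU}\rangle\geq\tfrac12\operatorname{vol}(U)\qquad\text{for all }n.
\]
By the mean ergodic theorem, $T$ has a nonzero fixed vector. By strict convexity this vector is fixed by each $c_y$, hence by $V$. So $V$ has finite Haar measure and is compact.

\emph{Case II: $H=\PSL_2(\R)$.} We show that $\Gamma$ has bounded defect. Fix $v$, let $K=\St_\Gamma(v)$, and put
\[
\Delta(g,h)=d(g,h)-d(\sigma_v(g),\sigma_v(h))\geq0.
\]
This function is $K$-invariant and superadditive along geodesics. It changes by at most $2$ when an argument moves along an edge.

We use the rigidity of mean distortion, due to Cantrell and Tanaka~\cite{CT}, in the following form. Let $d'\leq d''$ be left-invariant hyperbolic metrics on a non-elementary hyperbolic group, both quasi-isometric to a word metric. If they have the same exponential growth rate, then $d''-d'$ is bounded. Apply this on $K$ to $d$ and its pullback by $\phi_v$. Both have the growth rate of $\Gamma$, because $K$ and $\phi_v(K)$ have finite index. Thus $\Delta$ is bounded, so far with a bound depending on $v$.

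The Cayley graph is quasi-isometric to the hyperbolic plane. By the Morse lemma there is $\rho$, depending only on $\Gamma$ and $S$, with the following property. For all $g,h\in\Gamma$ there is a nonempty open set of pairs of boundary points such that every geodesic joining such a pair passes within $\rho$ of both $g$ and $h$. This open set contains the pair of fixed points of some hyperbolic $k\in K$, since such pairs are dense. A geodesic joining these fixed points passes within $\rho$ of $k^jg$ and $k^jh$ for every $j$. It therefore contains infinitely many disjoint segments on whose endpoints $\Delta$ is at least $\Delta(g,h)-4\rho$. Since $\Delta$ is bounded and superadditive, $\Delta(g,h)\leq4\rho$.

So $\Gamma$ has defect at most $4\rho$. By Lemma~\ref{lem:return}, the maps $\sigma_v$ are quasi-isometries with uniform constants, and they all fix $1$. Their boundary maps $c_v$ therefore form a relatively compact subsemigroup of $\Homeo(S^1)$. A compact subsemigroup of a topological group is a subgroup, so its closure is $V$.
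\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Since $V$ is compact, the semigroup $\{c_v\}$ is dense in it, and $\Gamma V$ is closed. By~\eqref{eq:conj} we have $c_vg\in\Gamma V$, so $g^{-1}Vg\subset\Gamma V$ for all $g\in\Gamma$. Let $V^\circ$ be the identity component of $V$. The compact connected set $g^{-1}V^\circ g$ contains $1$ and meets only finitely many cosets $\gamma V$, $\gamma\in\Gamma$, so it lies in $V^\circ$. Thus $\Gamma$ normalizes $V^\circ$.

In Case I, Borel's density theorem shows that $V^\circ$ is normal in $H$, so it is trivial. In Case II, the compact group $V$ is conjugate to a subgroup of $\operatorname O(2)$. If $V^\circ$ were nontrivial, it would have a unique invariant probability measure on the circle, and this measure would be $\Gamma$-invariant, which is impossible.

In both cases $V$ is a compact Lie group with trivial identity component, so it is finite. By~\eqref{eq:conj} the maps $\phi_v$ have finitely many germs on $\Gamma$. Lemma~\ref{lem:germs} shows that $\Gamma$ is finite, a contradiction.
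\end{proof}

\section{Concluding remarks}\label{sec:concl}

The known automata generating free groups and free products in~\cite{GM,VV,VV2,SVV,SV} are bireversible, and their sections preserve length. Theorem~\ref{thm:reduction} and Proposition~\ref{prop:defect} show that the second feature is nearly forced: after superfluous letters are removed, sections preserve length up to an additive constant.

\begin{question}
Suppose that $A*B$, with $|A|\geq3$ and $|B|\geq2$, is an automaton group. Is it generated by a bireversible automaton?
\end{question}

Our obstructions say nothing about virtually free groups. A positive answer to the next question would make Theorem~\ref{thm:main}(c) an equivalence.

\begin{question}
Is every free product of finitely many cyclic groups an automaton group?
\end{question}

The factors of $\Z^2*\Z$ are generated by automata acting transitively on all levels of the binary tree. The action of $P$, in contrast, has three orbits on the first level.

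\begin{question}
Can the group $P$ in Theorem~\ref{thm:main}(b) be replaced by an automaton group acting on the binary tree?
\end{question}

\end{document}
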